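\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\poly}{\mathsf{poly}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}

\title{A Greedy Construction of Linear Codes for\\ Correcting Insertions/Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Cheng, Guruswami, Haeupler, and Li: over every finite field there are explicit \emph{linear} codes of constant rate, encodable in linear time, that can be decoded in polynomial time from a constant fraction of insertions and deletions.

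\smallskip
Like them, we write the symbols of a code for Hamming errors at fixed positions and fill the rest with zeros. We choose the positions from left to right, each to minimize one potential function. An averaging argument and a geometric series show that this works. No synchronization strings, pseudorandom generators, or inner codes are needed, and the decoder removes the synchronization errors with a single longest common subsequence computation.
\end{abstract}

\section{Introduction}

Efficient codes of constant rate that correct a constant fraction of worst-case insertions and deletions (insdel errors) go back to Schulman and Zuckerman~\cite{SZ99}. Their construction, and the later ones based on synchronization strings~\cite{HS17}, attach fixed index information to the transmitted symbols, which destroys linearity. Cheng, Guruswami, Haeupler, and Li showed that linearity can nevertheless be achieved.

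\begin{theorem}[{\cite[Theorem 1.4]{CGHL21}}]\label{thm:main}
For every finite field $\F_q$ there are constants $R,\delta>0$ and a family of $\F_q$-linear codes of rate at least $R$ that can be encoded in linear time and decoded from any $\delta$ fraction of insdel errors in polynomial time. The codes, including their generator matrices, can be constructed deterministically in time polynomial in the block length.
\end{theorem}

The proof in \cite{CGHL21} inserts runs of zeros of random lengths into a code for Hamming errors and analyzes a specially designed matching decoder. To remove the randomness, it uses a cutting argument in the style of \cite{CJLW18} to pass to windows of logarithmic length, draws the run lengths from an almost $k$-wise independent distribution, and searches for a seed that works on every pair of windows.

Later constructions reach much better rates, using further tools. Con, Shpilka, and Tamo~\cite{CST22} combine algebraic geometry codes with explicit synchronization strings over large constant-size fields. An inner code and buffers then give binary codes with an efficient decoder for deletions. Gross, Con, and Yaakobi~\cite{GCY25} raise the rate over suitable fields to nearly $1/2$. Cheng, Jin, Li, Wei, and Zheng~\cite{CJLWZ23} approach rate $1/2$ over $\F_2$, with polynomial time encoding, by concatenating a Reed--Solomon code with position-dependent inner codes found in a small-bias sample space.

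\subsection{A greedy construction of linear insdel codes}

We prove the following transformation from scratch.

\begin{theorem}\label{thm:transform}
Let $C:\F_q^m\to\F_q^n$, $m\ge1$, be a linear code that corrects $\kappa\ge1$ Hamming errors. Inserting zeros at fixed positions, computable deterministically in time $\poly(n)$, turns $C$ into a linear code of length $N\le(12n/\kappa)^3\,n$ that corrects $\kappa/50$ insdel errors. Given these positions, the encoding time grows by $O(N)$ and the decoding time by $O(N^2)$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $C$ to be Spielman's code~\cite{Spi96}, as in \cite{CGHL21}. That code is our only outside ingredient. The shorter proof loses nothing in the parameters: the transformation in \cite[Section 7]{CGHL21} has length greater than $(5en/\kappa)^3\,n$, corrects $\kappa/100$ errors, and adds $O(N^4)$ to the decoding time.

\subsection{Relation to earlier techniques}

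Several ideas below are from \cite{CGHL21}: inserting zeros, matching against a template, counting the gaps on which a self-matching disagrees, and observing that a fresh random position rarely makes two gaps agree. Lemma~\ref{lem:chain} is a variant of their synchronization separator property. Our main contribution is its direct proof by a potential function, an instance of the method of conditional expectations~\cite{ES73,Rag88}. That method was recently used in a different way for non-linear codes correcting a constant number of edits~\cite{GSY26}.

We analyze decoding through an inequality between Hamming and edit distance. This is the viewpoint of Bhattacharya et al.~\cite{BDG25}, whose isometric embeddings are affine and rely on synchronization strings. Minimizing edit distance while ignoring the outer code is also the first step of the high-noise decoder of \cite{CJLWZ23}.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes notation. The proof is in Section~\ref{sec:code}, and Section~\ref{sec:conclusion} lists some questions. Spielman's theorem is stated for binary codes, so Appendix~\ref{app:spielman} checks that his argument works over every finite field.

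\section{Overview of our approach}\label{sec:overview}

Call the positions that carry the symbols of $C$ \emph{slots}. Take two strings that vanish outside the slots and differ in many of them. If they have an alignment with few edits, many non-zero symbols must move from one slot to a different slot. The distance by which symbols move changes only at an edit. So it suffices to place the slots such that this distance changes often along every long monotone sequence of pairs of distinct slots. We call such sequences \emph{chains}.

We give each chain a weight that grows exponentially with its length and shrinks exponentially with the number of changes, and we place each slot so as to minimize the total weight. A chain can be extended by pairing the new slot with an earlier one. For a given earlier slot, only one placement of the new slot avoids a change, so the extension is light on average.

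The difficulty is that there may be nearly $n$ earlier slots to choose from. We therefore discount a chain by $\theta^i$, where $\theta<1$ and $i$ is the smaller index in its last pair. The sum over the earlier slots becomes a geometric series, bounded independently of $n$. This lets us treat all chains at once, with no passage to short windows.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $z[i]$ for the $i$-th symbol of a string $z$, $\circ$ for concatenation, $\HD$ for Hamming distance, and $\wt$ for Hamming weight.

A \emph{monotone matching} between strings $z,z'$ is a sequence of pairs of positions $(u,v)$, strictly increasing in both coordinates. It is an \emph{alignment} if $z[u]=z'[v]$ for each pair. The largest size of an alignment is $\LCS(z,z')$. The least number of insertions and deletions that turn $z$ into $z'$ is the metric
\[
\ED(z,z')=|z|+|z'|-2\,\LCS(z,z').
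\]
It counts the positions of the two strings left unmatched by a largest alignment.

\begin{theorem}[\cite{Spi96}; see Appendix~\ref{app:spielman} for $q>2$]\label{thm:spielman}
Fix $\F_q$. There is a $\gamma>0$ such that, for every power of two $m$, one can deterministically construct in time $\poly(m)$ a linear code $C_m:\F_q^m\to\F_q^{4m}$ that is encodable in time $O(m)$ and decodable from $\gamma m$ Hamming errors in time $\poly(m)$.
\end{theorem}

\section{Explicit construction of linear insdel codes}\label{sec:code}

Let $C$ be as in Theorem~\ref{thm:transform} and set
\[
L=\lceil 11n/\kappa\rceil,\qquad N=L^3n,\qquad \theta=\frac{L}{L+1}.
\]
Since $\kappa<n/2$, we have $e^3<L\le 12n/\kappa$. Split $\{1,\dots,N\}$ into $n$ consecutive blocks of length $L^3$. We will choose a \emph{slot} $p_j$ in the $j$-th block for each $j$, and we put $p_0=0$.

\subsection{Construction}

\begin{definition}
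A \emph{chain} of length $t\ge0$ is a sequence $M=((i_0,j_0),\dots,(i_t,j_t))$ of integer pairs with
\[
0=i_0<\dots<i_t,\qquad 0=j_0<\dots<j_t\le n,\qquad i_r<j_r\ \text{ for } r\ge1 .
\]
The \emph{shift} of a pair $(i,j)$ is $p_j-p_i$. An index $r\ge1$ is a \emph{break} if $(i_r,j_r)$ and $(i_{r-1},j_{r-1})$ have different shifts. If $M$ has $b$ breaks, its \emph{weight} is
\[
w(M)=L^{t-3b}\,\theta^{i_t}.
\]
The \emph{potential} $\Phi_j$ is the total weight of the chains with $j_t\le j$.
\end{definition}

Note that $\Phi_0=1$ and that $\Phi_j$ depends only on $p_1,\dots,p_j$.

\begin{construction}[Encoding]\label{con:enc}
For $j=1,\dots,n$ in turn, let $p_j$ be the first position in the $j$-th block that minimizes $\Phi_j$. For $y\in\F_q^n$, let $\varphi(y)\in\F_q^N$ have $y[j]$ at position $p_j$ for each $j$, and $0$ elsewhere. Encode a message $x$ as $\varphi(C(x))$.
\end{construction}

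\begin{construction}[Decoding]\label{con:dec}
Let the template $T\in\{0,?\}^N$ have a wildcard $?$ at each slot and $0$ elsewhere. On receiving $\tilde z$:
\begin{enumerate}
\itemsep=0ex
\item Find a largest monotone matching between $T$ and $\tilde z$ in which $0$ is matched only to $0$, while $?$ may be matched to any symbol.
\item Let $y'[j]$ be the symbol matched to the $j$-th wildcard, or $0$ if there is none.
\item Run the decoder of $C$ on $y'$.
\end{enumerate}
\end{construction}

\subsection{Analysis}

\begin{lemma}\label{lem:chain}
Every chain of length $t$ with $b$ breaks satisfies $t\le 3b+n/L$.
\end{lemma}

\begin{proof}
Fix $p_1,\dots,p_{j-1}$ and suppose that $p_j$ is drawn uniformly from its block. Each chain counted in $\Phi_j$ but not in $\Phi_{j-1}$ arises in exactly one way from a chain $M$ counted in $\Phi_{j-1}$, with last pair $(i',j')$ say, by appending a pair $(i,j)$ with $i'<i<j$. Its weight is $w(M)$ times
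\begin{equation}\label{eq:factor}
\rho(i',j';i,j)=\theta^{i-i'}\cdot
\begin{cases}
L&\text{if } p_j=p_i+p_{j'}-p_{i'},\\
L^{-2}&\text{otherwise.}
\end{cases}
\end{equation}
As $p_i,p_{j'},p_{i'}$ are already fixed, the first case has probability at most $L^{-3}$. So the expectation of \eqref{eq:factor} is at most $2L^{-2}\theta^{i-i'}$. Summing over $i$ and $M$, and using $\sum_{s\ge1}\theta^s=L$, we get
\[
\mathbb{E}[\Phi_j]\le(1+2/L)\,\Phi_{j-1}.
\]
The minimizing $p_j$ does at least as well as the average, and hence $\Phi_n\le(1+2/L)^n\le e^{2n/L}$. Each chain has weight at most $\Phi_n$, and $\theta^{-i_t}\le(1+1/L)^n\le e^{n/L}$. Therefore $L^{t-3b}\le e^{3n/L}\le L^{n/L}$.
\end{proof}

\begin{lemma}\label{lem:distance}
For all $y,y'\in\F_q^n$ we have $\HD(y,y')\le 13\,\ED(\varphi(y),\varphi(y'))+4n/L$.
\end{lemma}

\begin{proof}
Take a largest alignment of $\varphi(y)$ and $\varphi(y')$. It leaves $d=\ED(\varphi(y),\varphi(y'))$ positions unmatched. Call a match \emph{bad} if it has the form $(p_i,p_j)$ with $i\ne j$.

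The index pairs $(i,j)$ of the bad matches with $i<j$, preceded by $(0,0)$, form a chain. At a break $r$, the open interval $(p_{i_{r-1}},p_{i_r})$ of $\varphi(y)$ and the open interval $(p_{j_{r-1}},p_{j_r})$ of $\varphi(y')$ have different lengths. By monotonicity their positions can be matched only to each other, so one of the two contains an unmatched position. Different breaks give disjoint intervals, so there are at most $d$ breaks. By Lemma~\ref{lem:chain}, at most $3d+n/L$ bad matches have $i<j$. Exchanging the two strings gives the same bound for $i>j$.

Now suppose $y[i]\ne y'[i]$. In at least one of the two strings, position $p_i$ holds a non-zero symbol. If this symbol is matched, its partner is non-zero and so lies in a slot $p_j$, where $j\ne i$ because $y[i]\ne y'[i]$. Thus each such $i$ has an unmatched position or an endpoint of a bad match at $p_i$. There are at most $6d+2n/L$ bad matches, with two endpoints each, so $\HD(y,y')\le d+2(6d+2n/L)$.
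\end{proof}

\begin{lemma}\label{lem:time}
The slots can be computed deterministically in time $\poly(n)$.
\end{lemma}

\begin{proof}
Let $F(i,j)$ be the total weight of the chains whose last pair is $(i,j)$. Then $F(0,0)=1$, and every other $F(i,j)$ is zero unless $1\le i<j$. In that range, \eqref{eq:factor} gives
\[
F(i,j)=\sum_{i'<i,\ j'<j}F(i',j')\,\rho(i',j';i,j).
\]
Also $\Phi_j=\Phi_{j-1}+\sum_{i<j}F(i,j)$. Trying all $L^3$ candidates for each $p_j$ thus takes $O(L^3n^4)$ arithmetic operations in total, where $L\le12n$. There are at most $4^n$ chains, and each weight is at most $L^n$ and is an integer multiple of $L^{-2n}(L+1)^{-n}$. So exact arithmetic needs only $O(n\log L)$ bits per number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
The code of Construction~\ref{con:enc} is linear because $\varphi$ is, and its length is $N=L^3n\le(12n/\kappa)^3n$. Lemma~\ref{lem:time} computes the slots, after which $\varphi$ takes time $O(N)$. Step 1 of Construction~\ref{con:dec} is the usual $O(N^2)$ dynamic program for a longest common subsequence, with $?$ regarded as equal to every symbol.

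Let $y=C(x)$ and suppose $\ED(\varphi(y),\tilde z)\le\kappa/50$. Every alignment of $\varphi(y)$ with $\tilde z$ is allowed in Step 1, and the matching found there is an alignment of $\varphi(y')$ with $\tilde z$. Hence $\ED(\varphi(y'),\tilde z)\le\ED(\varphi(y),\tilde z)$. The triangle inequality gives $\ED(\varphi(y),\varphi(y'))\le\kappa/25$, and by Lemma~\ref{lem:distance},
\[
\HD(y,y')\le\frac{13\kappa}{25}+\frac{4\kappa}{11}<\kappa .
\]
So Step 3 returns $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transform} to the codes $C_m$ of Theorem~\ref{thm:spielman} with $m\ge1/\gamma$, $n=4m$, and $\kappa=\lfloor\gamma m\rfloor$. Then $n/\kappa\le8/\gamma$, so $N=O(m)$ and $\kappa/50=\Omega(N)$. Encoding takes time $O(N)$ and decoding takes time $\poly(N)$. The generator matrix is that of $C_m$ with zero columns inserted. Other message lengths are handled by padding with zeros to a power of two, which at most halves the rate.
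\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

A greedy choice of positions suffices to turn any asymptotically good linear code for Hamming errors into one for insdel errors. Two questions about the method remain.
\begin{itemize}
\item Our rate, like that of the explicit codes of \cite{CGHL21}, is a very small constant. Can a similar potential give a short proof that rates near $1/2$ are achievable explicitly, as shown in \cite{CJLWZ23}?
\item Can slots satisfying Lemma~\ref{lem:chain} be given by a closed formula?
\end{itemize}

\appendix
\section{Spielman's codes over any finite field}\label{app:spielman}

This appendix concerns only Hamming errors. It proves Theorem~\ref{thm:spielman} by Spielman's argument~\cite{Spi96}, with symbol changes in place of bit flips.

We use the expanders of \cite{CRVW02}. There are constants $D$, $m_0$, and $\alpha\in(0,1)$ such that, for every power of two $m\ge m_0$, one can deterministically construct in time $\poly(m)$ a bipartite graph with $m$ left vertices of degree $D$ and $m/2$ right vertices, in which every set $S$ of at most $\alpha m$ left vertices has at least $0.95D|S|$ neighbors. It follows that at least $0.9D|S|$ of these are \emph{unique} neighbors, joined to $S$ by exactly one edge. We may assume $m_0\ge3/\alpha$. Some two left vertices share a neighbor, so $2D-1\ge1.9D$, that is, $D\ge10$. Let $A_m$ be the $(m/2)\times m$ zero-one adjacency matrix, viewed over $\F_q$.

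\begin{claim}\label{claim:reduce}
Given $\tilde x$ and $s=A_mx+\eta$ with $\HD(x,\tilde x)\le\alpha m/2$ and $\wt(\eta)\le\alpha m/2$, one can find in polynomial time an $x'$ with $\HD(x,x')\le\wt(\eta)/4$.
\end{claim}

\begin{proof}
Start from $x'=\tilde x$, and change one coordinate at a time as long as this decreases $\wt(A_mx'-s)$. This weight starts at most $(D+1)\alpha m/2$, which bounds the number of steps. Let $S$ be the current support of $x'-x$. If $|S|\le\alpha m$, then $A_m(x'-x)$ is non-zero at every unique neighbor of $S$, so
\[
0.9D|S|-\wt(\eta)\le\wt(A_mx'-s)\le(D+1)\alpha m/2 .
\]
As $D\ge10$, this gives $|S|\le2\alpha m/3\le\alpha m-1$. Hence $|S|\le\alpha m$ holds throughout.

Suppose that $\wt(\eta)<0.4D|S|$ at the end. Then $\eta$ vanishes on more than $D|S|/2$ unique neighbors of $S$, and some vertex of $S$ is adjacent to more than $D/2$ of them. Correcting that coordinate clears these non-zero entries of $A_mx'-s$ and alters fewer than $D/2$ others, so the algorithm would not have stopped. Thus $|S|\le\wt(\eta)/(0.4D)\le\wt(\eta)/4$.
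\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spielman}]
Put $\gamma=1/m_0<\alpha/2$. For $m<m_0$ there are no errors to correct, and we let $C_m(x)=x\circ0^{3m}$. For $m\ge m_0$ let
\[
C_m(x)=x\circ u\circ A_{2m}u,\qquad\text{where } u=C_{m/2}(A_mx)\in\F_q^{2m}.
\]
This map is linear and has length $4m$. The matrices are sparse, so encoding takes time $O(m+m/2+\cdots)=O(m)$. Suppose there are at most $\gamma m$ errors. Claim~\ref{claim:reduce}, applied to the last two parts, recovers $u$ up to $\gamma m/4$ errors. The decoder of $C_{m/2}$ then recovers $A_mx$ exactly, and Claim~\ref{claim:reduce} with $\eta=0$ recovers $x$.
\end{proof}

\end{document}
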